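\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\tMax}{t\text{-}\mathrm{Max}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Graded integral domains as weakly Krull domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{$2020$ Mathematics Subject Classification : 13A02, 13A15, 13F05, 13F15, 20M25}
\thanks{Words and phrases : Graded integral domain, graded field, twisted semigroup ring, weakly Krull domain, finite $t$-character}


\begin{abstract}
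Let $R$ be an integral domain graded by an arbitrary torsion-free commutative cancellative monoid, and let $H$ be its monoid of nonzero homogeneous elements. We prove that $R$ is a weakly Krull domain if and only if $H$ is a weakly Krull monoid and each $u\in\langle H\rangle$ of nonzero degree is primitive at the minimal nonzero homogeneous primes of $R$ and is an $n$th power for only finitely many $n$ not divisible by char$(R)$. This extends the theorem of Chang, Fadinger and Windisch from semigroup rings to all graded domains. We also determine, with no hypothesis on $R_H$, when $R$ is a Krull domain, factorial, weakly factorial, or of finite $t$-character.
\end{abstract}
\maketitle

\section{Introduction}

An integral domain $D$ is \emph{weakly Krull} if it is the intersection of its localizations at the height-one primes and no nonzero element lies in infinitely many of these primes. This class goes back to Anderson, Mott and Zafrullah \cite{amz92}. It contains the Krull domains, the one-dimensional noetherian domains, and the weakly factorial domains (WFDs), in which every nonzero nonunit is a product of primary elements \cite{az90}.

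Let $\Gamma\neq\{0\}$ be a torsion-free monoid with quotient group $G$. The problem of deciding when the semigroup ring $D[\Gamma]$ is weakly Krull was posed by Chang \cite[Question 14]{c09}. Group rings over fields were treated by Chang and Oh \cite{co19}, and a criterion in terms of heights was found by Fadinger and Windisch \cite{fw22}. The solution is due to Chang, Fadinger and Windisch \cite{cfw22}: it is necessary and sufficient that both $D$ and $\Gamma$ be weakly Krull and UMT, and that $G$ be of type $(0,0,0,\dots)$, except $p$ if char$(D)=p>0$.

Semigroup rings are the simplest graded domains $R=\bigoplus_{\alpha\in\Gamma}R_\alpha$. The weakly Krull property has also been settled for some other families, such as $A+XB[X]$ and composite numerical semigroup rings \cite{acp06,l12}. For general $R$ there are two difficulties. Let $H$ be the monoid of nonzero homogeneous elements of $R$. First, $R_H$ is a twisted group ring, whose divisibility theory is not determined by $G$ (compare the noetherian examples of Meng \cite{m25}). Thus the criteria of Anderson and Anderson \cite{aa82} for $R$ to be Krull or factorial retain the condition that $R_H$ be so, and Chang's theory of graded UMT-domains \cite{c17} assumes that $R_H$ is a UFD. Second, a weakly Krull domain with a nontrivial grading need not be a UMT-domain.

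In this paper we characterize all weakly Krull graded domains by conditions on homogeneous elements. Precisely, Theorem \ref{main} states that $R$ is weakly Krull if and only if
\begin{enumerate}
\item $H$ is a weakly Krull monoid,
\item for $a,b\in H$ of different degrees and each minimal nonzero homogeneous prime $P$, the quotient $a/b$ is a root of a polynomial over $R$ with a coefficient outside $P$, and
\item each such $a/b$ is an $n$th power in $R_H$ for only finitely many $n$ not divisible by char$(R)$.
\end{enumerate}
The main step is Theorem \ref{field}, which determines when $R_H$ is weakly Krull and when it is a UFD. Its proof follows the quotient of the two extreme components of an element through a tower of extensions of prime degree. As corollaries we obtain the theorem of \cite{cfw22} for twisted semigroup rings, and criteria for $R$ to be a Krull domain, a UFD or a WFD. We also find that the definition of ``type $(0,0,0,\dots)$ except $p$'' in the arXiv version of \cite{cfw22} has to be strengthened for that theorem to hold (Remark \ref{correction}).

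In the last section we drop the restriction on heights and characterize the graded domains of finite $t$-character (Theorem \ref{character}). For group rings this was done in \cite{co19}. To our knowledge the result is new already for semigroup rings (Corollary \ref{sgcharacter}).

\section{Definitions related to the $t$-operation and graded domains}

Monoids are commutative and cancellative, and $\langle M\rangle$ is the quotient group of a monoid $M$. We write $X^1(D)$ and $X^1(M)$ for the sets of minimal nonzero primes of a domain $D$ and minimal nonempty primes of $M$. Throughout, $p$ is the \emph{characteristic exponent} of the ring in question, so that $p=1$ in characteristic zero.

\subsection{The $t$-operation}
For a nonzero fractional ideal $I$ of $D$, put $I^{-1}=(D:I)$ and $I_v=(I^{-1})^{-1}$. Then $I$ is a \emph{$t$-ideal} if it contains $J_v$ for each nonzero finitely generated $J\subseteq I$. The maximal proper integral $t$-ideals form a set $\tMax(D)$ of primes. Every proper integral $t$-ideal lies in one of them, $D=\bigcap_{P\in\tMax(D)}D_P$, and primes minimal over nonzero principal ideals are $t$-ideals.

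The domain $D$ is of \emph{finite $t$-character} if no nonzero element lies in infinitely many maximal $t$-ideals. By \cite[Lemma 2.1]{amz92}, $D$ is weakly Krull exactly when it is of finite $t$-character and all its maximal $t$-ideals have height one. In that case a nonzero element $a$ is primary if and only if it lies in exactly one maximal $t$-ideal $P$; note that then $aD=aD_P\cap D$.

\subsection{Monoids}
The same notions are defined for monoids; see \cite{h98}. In particular, $M$ is \emph{weakly Krull} if $M=\bigcap_{S\in X^1(M)}M_S$ in $\langle M\rangle$ and each element lies in only finitely many $S\in X^1(M)$, and then $\tMax(M)=X^1(M)$. Weakly factorial monoids are weakly Krull \cite[p.~258]{h98}, and $D$ is weakly Krull if and only if the monoid $D\setminus\{0\}$ is \cite{hk95}.

\begin{definition}
An element of a multiplicative abelian group is \emph{infinitely divisible} (resp., \emph{infinitely $p'$-divisible}) if it is an $n$th power for infinitely many positive integers $n$ (resp., positive integers $n$ prime to $p$). We use the same terms for additive groups. A torsion-free abelian group is \emph{of type $(0,0,0,\dots)$ except $p$} if none of its nonzero elements is infinitely $p'$-divisible. For $p=1$ this is the usual type $(0,0,0,\dots)$.
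\end{definition}

Let $m$ and $n$ be coprime. If $u^m$ is an $n$th power, then so is $u$. If $u$ is both an $m$th and an $n$th power, then it is an $mn$th power. It follows that an infinitely divisible (resp., $p'$-divisible) element is an $n$th power for integers $n$ (resp., $n$ prime to $p$) with arbitrarily many divisors.

\subsection{Graded domains and graded fields}\label{graded}
Let $R=\bigoplus_{\alpha\in\Gamma}R_\alpha$ be a domain graded by a torsion-free monoid $\Gamma$. Replacing $\Gamma$ by a submonoid, we assume that all $R_\alpha$ are nonzero. We fix a total order on the group $G=\langle\Gamma\rangle$. The set $H$ of nonzero homogeneous elements is a saturated multiplicative set. If $Q$ is a prime of $R$, then the ideal $Q^*$ generated by $Q\cap H$ is prime.

Let $\Omega$ be the set of homogeneous maximal $t$-ideals of $R$, and $X^1_h(R)$ the set of minimal members among the nonzero homogeneous primes. We use two known facts on $Q\in\tMax(R)$.
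\begin{itemize}
\item[(T1)] If $Q\cap H\ne\emptyset$, then $Q\in\Omega$ \cite[Lemma 1.2]{ac05}.
\item[(T2)] If $Q\cap H=\emptyset$, then $QR_H\in\tMax(R_H)$ \cite[Theorem 2]{cs18}.
\end{itemize}

The $G$-graded domain $F=R_H$ is a \emph{graded field}, that is, its nonzero homogeneous elements are units. There are no other units, so $F^\times=\langle H\rangle$. The component $K=F_0$ is a field, and $F^\times\setminus K$ is the set of units of nonzero degree.

For a subgroup $A$ of $G$ put $F(A)=\bigoplus_{g\in A}F_g$. Then $F$ is a free $F(A)$-module. If $A\subseteq B\subseteq G$ and $B/A$ is free of finite rank, then $F(B)$ is a Laurent polynomial ring over $F(A)$. Hence $F(A)$ is a UFD for finitely generated $A$, and $F$ is integrally closed. For a field $L$ between $K$ and its algebraic closure $\bar K$ put $F^L=L\otimes_KF$. This is again a $G$-graded field, and it is free and integral over $F$.

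\subsection{Primitive elements and the UMT-property}
The next notion is a local form of one used by Gilmer and Hoffmann \cite{gh75}, and the lemma after it is well known.

\begin{definition}
Let $P$ be a prime of a domain $D$. A nonzero element $u$ of a field containing $D$ is \emph{primitive at $P$} if it is a root of a polynomial in $D[Y]\setminus P[Y]$.
\end{definition}

\begin{lemma}\label{uu}
Let $D\subseteq T$ be an integral extension of domains with $T$ integrally closed. A nonzero element $u$ of the quotient field of $T$ is primitive at $P$ if and only if, for each prime $M$ of $T$ over $P$, one of $u,u^{-1}$ lies in $T_M$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ The element $u$ satisfies an equation with a unit coefficient over the integrally closed local domain $T_M$. So the $u,u^{-1}$ lemma \cite[Theorem 67]{kap} applies.

$(\Leftarrow)$ If $u$ is not primitive at $P$, then $D[u]/PD[u]\cong(D/P)[Y]$. Take a prime $M'$ of $T[u]$ over $PD[u]$ and put $M=M'\cap T$. The class of $u$ modulo $M'$ is transcendental over $D/P$, hence over $T/M$. Thus there is no relation $au=b$ with $a,b\in T$ not both in $M$.
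\end{proof}

The following statements are immediate consequences, for $u\neq0$ algebraic over $D$.
\begin{itemize}
\item[(P1)] For $n\ne0$, $u$ is primitive at $P$ if and only if $u^n$ is.
\item[(P2)] If $c$ and $c^{-1}$ are integral over $D_P$, then $u$ is primitive at $P$ if and only if $cu$ is.
\item[(P3)] The integral closure $\bar D_P$ of $D_P$ is a Pr\"ufer domain if and only if all nonzero elements of the quotient field of $D$ are primitive at $P$.
\end{itemize}
By \cite[Theorem 1.5]{fgh98}, the \emph{UMT-domains} are the domains $D$ with $\bar D_P$ Pr\"ufer for every $P\in\tMax(D)$. As in \cite{cfw22}, $\Gamma$ is a \emph{UMT-monoid} if, for every $S\in\tMax(\Gamma)$, the root closure $\bar\Gamma_S$ of $\Gamma_S$ satisfies $G=\bar\Gamma_S\cup(-\bar\Gamma_S)$.

\section{Weakly Krull graded fields}

In this section $F$ is a $G$-graded field and $K=F_0$. The letters $A,B,C$ denote finitely generated subgroups of $G$, here and in Section \ref{sec:character}.

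\begin{lemma}\label{height}
Let $0\neq f\in F$.
\begin{enumerate}
\item Every prime $t$-ideal of $F$ has height one. Hence $\tMax(F)=X^1(F)$, and the primes minimal over $fF$ have height one.
\item Let $E\subseteq E'$ be either $F(A)\subseteq F$, where $f\in F(A)$, or $F\subseteq F^L$. Contraction maps the height-one primes of $E'$ containing $f$ onto the height-one primes of $E$ containing $f$.
\item The element $f$ lies in only finitely many height-one primes of $F$ if and only if the number of its nonassociated prime factors in $F(B)$ is bounded independently of $B$, where $f\in F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(0)\ne\fQ_1\subsetneq\fQ_2$ be primes of $F$. Factoring a nonzero element of $\fQ_1$ and an element of $\fQ_2\setminus\fQ_1$ in a suitable $F(A)$, we find prime elements $g\in\fQ_1$ and $h\in\fQ_2\setminus\fQ_1$ of $F(A)$. By flatness $gF\cap hF=ghF$. So $(g,h)_v=F$, and $\fQ_2$ is not a $t$-ideal.

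(2) The extension is faithfully flat, so contraction does not increase heights. Given $\mathfrak q\in X^1(E)$ containing $f$, take a prime of $E'$ over $\mathfrak q$, and inside it a prime minimal over $fE'$. The latter has height one by (1) and contracts to $\mathfrak q$.

(3) This follows from (2), because finitely many distinct primes of $F$ have distinct contractions to some $F(B)$.
\end{proof}

For $0\ne f\in F$, let $f^+$ and $f^-$ be the nonzero homogeneous components of $f$ of largest and smallest degree, and put
$$\lambda(f)=(f^+/f^-)^2\in F^\times .$$
Then $\lambda(fg)=\lambda(f)\lambda(g)$. If $f$ is a unit, then $\lambda(f)=1$; otherwise $\lambda(f)$ has positive degree. The next lemma uses the norm in the way familiar from the irreducibility criterion for $Y^q-a$.

\begin{lemma}\label{norm}
Let $A\subseteq B$ have prime index $q$. Let $f$ be a prime element of $F(A)$, and $h$ a prime factor of $f$ in $F(B)$ which is not associated to $f$. Then
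$$\lambda(h)^q=\lambda(f)^d\quad\text{for some } d \text{ with } 1\le d<q .$$
If $q=p$, then $d=1$ and $f$ is associated to $h^p$.
\end{lemma}

\begin{proof}
Choose $y\in F^\times$ with degree in $B\setminus A$. Then $1,y,\dots,y^{q-1}$ is a basis of $F(B)$ over $F(A)$, and $y^q\in F(A)$. Let $N\colon F(B)\to F(A)$ be the norm, and write $Y^q-1=\prod_{j=1}^q(Y-\zeta_j)$ over $\bar K$. For $0\neq g=\sum_{i<q}g_iy^i$ with $g_i\in F(A)$, we have
$$N(g)=\prod_{j=1}^q\Big(\sum_{i<q}\zeta_j^i\,g_iy^i\Big)\quad\text{in } F^{\bar K}.$$
The summands $g_iy^i$ have their degrees in different cosets of $A$. So $g^+$ is a component of a single $g_iy^i$, and the top component of the $j$th factor is $\zeta_j^ig^+$. Since $\zeta_1\cdots\zeta_q=\pm1$, we get $N(g)^+=\pm(g^+)^q$. The same holds for $g^-$, whence $\lambda(N(g))=\lambda(g)^q$. In particular, the norm of a nonunit is a nonunit.

Now $f=hh'$ with nonunits $h,h'$, so $f^q=N(h)N(h')$. Thus $N(h)$ is associated to $f^d$ with $1\le d<q$, and $\lambda(h)^q=\lambda(f)^d$. If $q=p$, then $N(h)=h^p$. Hence $f$ is associated to $h^e$ with $de=p$, and so $d=1$.
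\end{proof}

\begin{proposition}\label{descent}
Let $f$ be a prime element of $F(A)$.
\begin{enumerate}
\item If $f$ lies in infinitely many height-one primes of $F$, then $\lambda(f)^m$ is infinitely $p'$-divisible in $F^\times$ for some $m\ge1$.
\item If $f$ is not a product of prime elements of $F$, then $\lambda(f)^m$ is infinitely divisible in $F^\times$ for some $m\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a nonzero nonunit of $F$ \emph{bad} if it has the property assumed of $f$ in (1), resp.\ (2). In both cases, a bad product of nonunits has a bad factor.

\vspace{.2cm}
\noindent
{\bf Claim.} There are $u_0=\lambda(f),u_1,u_2,\ldots\in F^\times$, prime numbers $q_i$ and integers $d_i$ with
$$u_i^{q_i}=u_{i-1}^{d_i},\qquad 1\le d_i<q_i,\qquad d_i=1\ \text{ if } q_i=p \qquad (i\geq1).$$
In case (1), moreover, $q_i\ne p$ for infinitely many $i$.

\vspace{.2cm}
Indeed, let $h$ be a bad prime element of some $F(B)$. In case (1), Lemma \ref{height}(3) gives $C\supseteq B$ such that $h$ has two nonassociated prime factors in $F(C)$. In case (2), $h$ is not prime in $F$, hence not prime in some $F(C)$ with $C\supseteq B$. Let $C'/B$ be the torsion subgroup of $C/B$. As $F(C)$ is a Laurent polynomial ring over $F(C')$, we may replace $C$ by $C'$. So there is a chain $B=B_0\subset B_1\subset\dots\subset B_r=C$ with prime indices.

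Put $h_0=h$, and choose successively a bad prime factor $h_k$ of $h_{k-1}$ in $F(B_k)$. Call the $k$th step \emph{proper} if $h_k$ is not associated to $h_{k-1}$. Some step is proper, since $h$ is not prime in $F(C)$. In case (1) some proper step has index different from $p$, since otherwise $h$ would be associated to a power of $h_r$ by Lemma \ref{norm}.

We start this construction with $(A,f)$, repeat it with $(C,h_r)$, and so on. A step which is not proper does not change $\lambda$. Applying Lemma \ref{norm} to the proper steps proves the Claim.

\vspace{.2cm}
For $0\leq j<k$ the Claim gives
\begin{equation}\label{tower}
u_k^{\,q_{j+1}\cdots q_k}=u_j^{\,d_{j+1}\cdots d_k}.
\end{equation}
Suppose first that the $q_i$ are unbounded. Then there are infinitely many $k$ with $q_k>q_i$ for all $i<k$. For such $k$, all of $d_1,\dots,d_k$ are smaller than $q_k$, so their product is prime to $q_k$. By \eqref{tower}, $u_0$ is a $q_k$th power. Hence $u_0$ is infinitely $p'$-divisible.

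Suppose next that the $q_i$ are bounded. Let $q$ be the largest prime different from $p$ which occurs infinitely often among them. If there is none, which is possible only in case (2), let $q=p$. Choose $j$ such that each $q_i$ with $i>j$ occurs infinitely often. For $i>j$ we have either $d_i=1$ or $d_i<q_i\le q$, so $d_i$ is prime to $q$. By \eqref{tower}, $u_j$ is a $q^n$th power for every $n$. The same is then true of $u_j^{\,q_1\cdots q_j}=\lambda(f)^{d_1\cdots d_j}$.
\end{proof}

For group rings $F=K[G]$, part (1) of the next theorem is the result of Chang and Oh \cite{co19}, and part (2) goes back to Gilmer and Parker \cite{gp74}.

\begin{theorem}\label{field}
Let $F$ be a graded field and $K=F_0$.
\begin{enumerate}
\item The following are equivalent: {\rm (a)} $F$ is a WFD; {\rm (b)} $F$ is weakly Krull; {\rm (c)} $F$ is of finite $t$-character; {\rm (d)} no element of $F^\times\setminus K$ is infinitely $p'$-divisible in $F^\times$.
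\item The following are equivalent: {\rm (a)} $F$ is a UFD; {\rm (b)} $F$ is a Krull domain; {\rm (c)} no element of $F^\times\setminus K$ is infinitely divisible in $F^\times$.
\end{enumerate}
Moreover, if $u\in F^\times\setminus K$ is infinitely $p'$-divisible, then $u-1$ lies in infinitely many height-one primes.
\end{theorem}

\begin{proof}
Let $u=y^n\in F^\times\setminus K$. Then
\begin{equation}\label{cyclo}
u-1=\prod_{d\mid n}\Phi_d(y),
\end{equation}
where $\Phi_d$ is the $d$th cyclotomic polynomial. No factor is homogeneous, so all are nonunits. If $n$ is prime to $p$, they are pairwise comaximal, because $Y^n-1$ is separable over $K$. Each lies in a height-one prime by Lemma \ref{height}(1). Taking $n$ with many divisors proves the last assertion.

(1) The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold in every domain, and (c) $\Rightarrow$ (d) follows from the last assertion and Lemma \ref{height}(1). Assume (d), and let $f\in F(A)$ be a nonzero nonunit. By Proposition \ref{descent}(1), applied to the prime factors of $f$ in $F(A)$, only finitely many height-one primes contain $f$. So $F$ is weakly Krull by Lemma \ref{height}(1). Choose $B\supseteq A$ such that these primes have distinct contractions to $F(B)$. By Lemma \ref{height}(2), each prime factor of $f$ in $F(B)$ lies in exactly one of them, and is therefore primary in $F$. This proves (a).

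(2) Clearly (a) $\Rightarrow$ (b). In a Krull domain, the number of nonunit factors in a factorization of a given nonzero element is bounded. So (b) $\Rightarrow$ (c) follows from \eqref{cyclo}. Finally, (c) $\Rightarrow$ (a) follows from Proposition \ref{descent}(2), as each $F(A)$ is a UFD.
\end{proof}

\begin{remark}\label{correction}
A group is of type $(0,0,0,\dots)$ except $p$ in our sense exactly when each $g\neq0$ is divisible by only finitely many primes, and by only finitely many powers of each prime $q\ne p$. This is the wording of \cite{co19}. In \cite[Section 2.2 and Remark 1]{cfw22} the first requirement is weakened to the existence of infinitely many primes not dividing $g$. Under that reading, \cite[Lemma 12 and Corollary 14]{cfw22} fail. To see this, let $S$ be an infinite set of primes whose complement is infinite and contains $p$. The group $G=\sum_{q\in S}\frac1q\Z$ satisfies the weaker condition. But $X$ is a $q$th power in $\mathbb F_p[G]$ for all $q\in S$, so $\mathbb F_p[G]$ is not weakly Krull.
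\end{remark}

The conditions of Theorem \ref{field} cannot be expressed in terms of $K$ and $G$.

\begin{example}
Let $\xi$ be a $2$-adic integer, and let $s_n\in\Z$ satisfy $0\le s_n<2^n$ and $s_n\equiv\xi \pmod{2^n}$. In the group ring $\mathbb R[\Q]$ put $x_n=(2^{s_n}X)^{1/2^n}$. Then $x_{n+1}^2\in\{x_n,2x_n\}$, so $F=\bigcup_n\Q[x_n,x_n^{-1}]$ is a graded field with $K=\Q$ and $G=\Z[\frac12]$. We claim that \emph{$F$ is a UFD if $\xi\notin\Q$, and is not even weakly Krull if $\xi\in\Q$.}

If $\xi=k/m$ with $k,m\in\Z$, then $2^kX^m$ is the $2^n$th power of $2^{(k-ms_n)/2^n}x_n^m\in F$ for all $n$. Conversely, suppose that an element of $F^\times\setminus\Q$ is infinitely divisible. Passing to a power, we may assume that it is $cX^m$ with $c\in\Q^\times$ and $0\ne m\in\Z$. Only finitely many odd integers divide $m$ in $G$, so $cX^m$ is a $2^n$th power for all $n$. A $2^n$th root has the form $bx_n^m$ with $b\in\Q^\times$, whence $c=b^{2^n}2^{ms_n}$. Thus the $2$-adic valuation of $c$ is congruent to $m\xi$ modulo $2^n$ for all $n$, and $\xi\in\Q$.
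\end{example}

\section{Weakly Krull graded domains}

We return to a graded domain $R$, with the notation $H$, $F$, $K$, $\Omega$ of Section \ref{graded}.

\begin{lemma}\label{nonhom}
The members of $\tMax(R)\setminus\Omega$ are exactly the ideals $\fQ\cap R$, with $\fQ\in X^1(F)$, that are contained in no member of $\Omega$. They have height one.
\end{lemma}

\begin{proof}
By (T1), (T2) and Lemma \ref{height}(1), each member of $\tMax(R)\setminus\Omega$ is of this form, and so has height one. Conversely, such an ideal $\fQ\cap R$ has height one and is thus a $t$-ideal. A maximal $t$-ideal containing it is not in $\Omega$, hence has height one and equals $\fQ\cap R$.
\end{proof}

\begin{lemma}\label{monoid}
The monoid $H$ is weakly Krull if and only if $\Omega\subseteq X^1_h(R)$ and each element of $H$ lies in only finitely many members of $\Omega$. In this case $\Omega=X^1_h(R)$, and $P\mapsto P\cap H$ is a bijection $\Omega\to X^1(H)$.
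\end{lemma}

\begin{proof}
The map $P\mapsto P\cap H$ is an order embedding of the nonzero homogeneous primes of $R$ into the nonempty primes of $H$. Let $S$ be a prime of $H$ and $a\in S$. As $aR\cap H=aH\subseteq S$, some prime $Q$ of $R$ contains $a$ and is disjoint from $H\setminus S$. Then $a\in Q^*\cap H\subseteq S$. Hence the map restricts to a bijection $X^1_h(R)\to X^1(H)$.

Each $P\in X^1_h(R)$ is minimal over $aR$ for any $a\in P\cap H$. So $P$ is a $t$-ideal, and by (T1) it lies in a member of $\Omega$. Thus $\Omega\subseteq X^1_h(R)$ implies $\Omega=X^1_h(R)$.

$(\Rightarrow)$ Let $Q\in\Omega$ and $a\in Q\cap H$, and let $P_1,\dots,P_n$ be the members of $X^1_h(R)$ containing $a$. Suppose that $Q$ is none of them. Choose $b_i\in(Q\cap H)\setminus P_i$ and put $J=(a,b_1,\dots,b_n)$. Then $J^{-1}$ is a graded submodule of $F$. Its nonzero homogeneous elements lie in $H_S$ for all $S\in X^1(H)$, hence in $H$. So $J_v=R$, contrary to $J\subseteq Q$. Thus $\Omega\subseteq X^1_h(R)$, and the finiteness condition follows.

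$(\Leftarrow)$ Let $z\in F^\times$ lie in $H_{P\cap H}$ for all $P\in X^1_h(R)=\Omega$. By (T1), $z\in R_Q$ for all $Q\in\tMax(R)$. Hence $z\in R\cap F^\times=H$. The finiteness condition for $H$ is clear.
\end{proof}

The next two results develop the method of \cite[Lemmas 9 and 10]{cfw22}, where heights are tested with binomials over the integral closure. We need no hypothesis on $F$. The case $L\ne K$ is used only in Section \ref{sec:character}.

\begin{lemma}\label{key}
Let $P$ be a homogeneous prime of $R$, let $L/K$ be algebraic, and let $T$ be the integral closure of $R$ in $E=F^L$. Let $0\ne f\in E$ have the nonzero homogeneous components $f_1,\dots,f_n$. The following are equivalent.
\begin{itemize}
\item[(a)] $fE\cap R\not\subseteq P$.
\item[(b)] For each prime $M$ of $T$ over $P$, there is a $k$ with $f_i/f_k\in T_M$ for all $i$.
\item[(c)] $\fQ\cap R\not\subseteq P$ for every $\fQ\in X^1(E)$ containing $f$.
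\end{itemize}
For $f=u-1$ with $u\in E^\times\setminus L$, they hold if and only if $u$ is primitive at $P$.
\end{lemma}

\begin{proof}
The domain $T$ is integrally closed and $T_H=E$. It is also a graded subring of $E$. Indeed, the integral closure in a $\Z^r$-graded ring extension is graded \cite[Theorem 2.3.2]{sh06}, and an integral equation involves only finitely many degrees.

(a) $\Rightarrow$ (b) Let $fg\in R\setminus P$, where $g\in E$ has the nonzero components $g_j$. Let $v$ be a valuation of the quotient field of $E$ which is nonnegative on $R$. Among the $f_i$ of least value choose the one of least degree, and do the same for the $g_j$. The component of $fg$ containing their product has value $\min v(f_i)+\min v(g_j)$, and it lies in $R$. So $v(f_ig_j)\ge0$ for all $i,j$. As $v$ is arbitrary, all $f_ig_j$ lie in $T$. Their sum is not in $M$, so $f_kg_l\notin M$ for some $k,l$. Then $f_i/f_k=f_ig_l/(f_kg_l)\in T_M$.

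(b) $\Rightarrow$ (c) Suppose that $f\in\fQ$ and $\fQ\cap R\subseteq P$. By going-up, some prime $M\supseteq\fQ\cap T$ of $T$ lies over $P$. Since $M^*$ also lies over $P$, incomparability shows that $M$ is homogeneous. By (b) there are $k$ and $s\in T\setminus M$ with $sf_i/f_k\in T$ for all $i$. Passing to a component of $s$ outside $M$, we may assume that $s$ is homogeneous. Now $sf/f_k\in\fQ\cap T\subseteq M$ has $s$ as a homogeneous component, a contradiction.

(c) $\Rightarrow$ (a) If $fE$ is disjoint from $R\setminus P$, then so is some prime minimal over $fE$. This prime has height one by Lemma \ref{height}(1), contrary to (c).

The last assertion follows from (b) and Lemma \ref{uu}.
\end{proof}

\begin{proposition}\label{heightone}
Let $P\in X^1_h(R)$. Then $\hgt(P)=1$ if and only if every $u\in F^\times\setminus K$ is primitive at $P$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{key} with $L=K$.

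$(\Rightarrow)$ Since $P$ has height one and meets $H$, it contains no $\fQ\cap R$ with $\fQ\in X^1(F)$. So condition (c) holds for $u-1$.

$(\Leftarrow)$ Let $Q\subseteq P$ be a prime and $0\ne f\in Q$. The components of $f$ have different degrees, so by Lemma \ref{uu} they are pairwise comparable under divisibility in each $T_M$. Hence (b) holds, and therefore $fF\cap R\not\subseteq Q$. This forces $Q\cap H\ne\emptyset$. Thus $(0)\ne Q^*\subseteq P$, and $Q=P$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ be an integral domain graded by a torsion-free monoid, $H$ its monoid of nonzero homogeneous elements, and $p$ its characteristic exponent. Then $R$ is a weakly Krull domain if and only if
\begin{enumerate}
\item $H$ is a weakly Krull monoid,
\item every element of $\langle H\rangle$ of nonzero degree is primitive at every $P\in X^1_h(R)$, and
\item no element of $\langle H\rangle$ of nonzero degree is infinitely $p'$-divisible in $\langle H\rangle$.
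\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ The members of $\Omega$ have height one, so they belong to $X^1_h(R)$. Lemma \ref{monoid} gives (1) and $\Omega=X^1_h(R)$, and then Proposition \ref{heightone} gives (2). Contraction embeds $\tMax(F)=X^1(F)$ into $X^1(R)$. So $F$ is of finite $t$-character, and (3) holds by Theorem \ref{field}.

$(\Leftarrow)$ By Lemma \ref{monoid} and Proposition \ref{heightone}, the members of $\Omega$ have height one. So do the other maximal $t$-ideals, by Lemma \ref{nonhom}. Let $0\ne f\in R$. A member of $\Omega$ containing $f$ contains $f^+\in H$, and there are only finitely many of these by Lemma \ref{monoid}. By (3), Theorem \ref{field} and Lemma \ref{nonhom}, only finitely many other maximal $t$-ideals contain $f$. Hence $R$ is weakly Krull.
\end{proof}

\begin{example}
(1) No condition on $\Gamma$ is necessary in Theorem \ref{main}. For a field $k$, the polynomial ring $k[X_\alpha : \alpha\in\Gamma]$ with $\deg X_\alpha=\alpha$ is a $\Gamma$-graded UFD.

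(2) Condition (2) cannot be replaced by the UMT-property. Let $R=k+Xk(t)[X]$, graded by the degree in $X$; rings of this form are studied in \cite{acp06}. Here $H$ has a single nonempty prime, $F^\times\cong k(t)^\times\times\Z$, and $u\in R$ or $u^{-1}\in R$ for each $u\in F^\times$ of nonzero degree. So $R$ is weakly Krull. But $t$ is not primitive at $Xk(t)[X]$, since putting $X=0$ in a relation would make $t$ algebraic over $k$. By (P3), $R$ is not a UMT-domain.
\end{example}

A \emph{twisted semigroup ring} $R=D^\tau[\Gamma]$ (cf.\ \cite{co20}) is a graded domain with $R_0=D$, $R_\alpha=DX^\alpha$, $X^0=1$ and $X^\alpha X^\beta=\tau(\alpha,\beta)X^{\alpha+\beta}$, where all $\tau(\alpha,\beta)$ are units of $D$. For $g=\alpha-\beta\in G$ put $X^g=X^\alpha/X^\beta$, which is well defined up to a unit of $D$. Then $K$ is the quotient field of $D$, and $F=\bigoplus_{g\in G}KX^g$. For primes $P$ of $D$ and $S$ of $\Gamma$ we have the homogeneous primes $P[\Gamma]=PR$ and $D[S]=\bigoplus_{\alpha\in S}R_\alpha$.

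\begin{lemma}\label{monomial}
Let $R=D^\tau[\Gamma]$, and let $u=cX^g$ with $c\in\bar K^\times$ and $0\ne g\in G$.
\begin{enumerate}
\item $u$ is primitive at $P[\Gamma]$ if and only if $c$ is primitive at $P$.
\item $u$ is primitive at $D[S]$ if and only if $g\in\bar\Gamma_S$ or $-g\in\bar\Gamma_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $X^g$ is a unit of $R_{P[\Gamma]}$, we may replace $u$ by $c$, by (P2). A relation $\sum r_ic^i=0$ over $R$ is equivalent to the relations over $D$ obtained by taking the coefficient of each $X^\alpha$. The assertion follows.

(2) As $K\subseteq R_{D[S]}$, we may assume that $u=X^g$, by (P2). Let $\sum r_iu^i=0$ with $r_i\in R$ and $r_j\notin D[S]$. Taking a suitable homogeneous component of this relation, we may assume that all $r_iu^i$ are homogeneous of one degree. Some $r_i$ with $i\ne j$ is nonzero, and then $(j-i)g=\deg r_i-\deg r_j\in\Gamma_S$.

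Conversely, let $ng=\alpha-\beta$ with $n\ne0$, $\alpha\in\Gamma$ and $\beta\in\Gamma\setminus S$. Then $u^n\in R_{D[S]}$, so $u$ is primitive at $D[S]$ by (P1).
\end{proof}

For $\tau=1$ the next corollary is the main result of \cite{cfw22}, read as in Remark \ref{correction}.

\begin{corollary}
Let $\Gamma\ne\{0\}$. Then $D^\tau[\Gamma]$ is weakly Krull if and only if $D$ and $\Gamma$ are both weakly Krull and UMT, and no $cX^g$ with $c\in K^\times$ and $g\ne0$ is infinitely $p'$-divisible in $F^\times$. For $\tau=1$, the last condition means that $G$ is of type $(0,0,0,\dots)$ except $p$.
\end{corollary}

\begin{proof}
We have $H/D^\times\cong((D\setminus\{0\})/D^\times)\times\Gamma$. The minimal nonempty primes of a product of two monoids are the preimages of those of the factors. Hence $H$ is weakly Krull if and only if $D$ and $\Gamma$ are, and then $X^1_h(R)$ consists of the $P[\Gamma]$ with $P\in\tMax(D)$ and the $D[S]$ with $S\in\tMax(\Gamma)$. By Lemma \ref{monomial} and (P3), condition (2) of Theorem \ref{main} then says that $D$ and $\Gamma$ are UMT. Finally, $F^\times\cong K^\times\times G$ if $\tau=1$.
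\end{proof}

Following \cite{aa82}, $R$ is a \emph{graded UFD} if each nonunit of $H$ is a product of prime elements. It is a \emph{graded Krull domain} exactly when each nonzero homogeneous ideal is $t$-invertible \cite[Theorem 2.4]{ac05}.

\begin{corollary}
A graded domain $R$ is a Krull domain (resp., UFD) if and only if it is a graded Krull domain (resp., graded UFD) and no element of $\langle H\rangle$ of nonzero degree is infinitely divisible in $\langle H\rangle$.
\end{corollary}

\begin{proof}
By \cite[Theorems 5.8 and 4.4]{aa82}, $R$ is a Krull domain (resp., UFD) if and only if it has the graded property and $R_H$ is a Krull domain (resp., UFD). Now apply Theorem \ref{field}(2).
\end{proof}

The last corollary of this section is the graded counterpart of the description of weakly factorial semigroup rings in \cite{co19}.

\begin{corollary}
A graded domain $R$ is a WFD if and only if $H$ is a weakly factorial monoid, $(a,b)_v$ is principal for all $a,b\in H$ of different degrees, and condition {\rm (3)} of Theorem \ref{main} holds.
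\end{corollary}

\begin{proof}
$(\Rightarrow)$ Since $H$ is saturated, it is weakly factorial. Since $R$ is weakly Krull, (3) holds. A primary element whose radical belongs to $\Omega$ divides an element of $H$, and so is homogeneous. Hence, for $a,b\in H$ of different degrees, $a-b=cf$ with $c\in H$ and with $f\in R$ outside all members of $\Omega$. The components $a/c$ and $-b/c$ of $f$ lie in no common maximal $t$-ideal. Thus $(a,b)_v=cR$.

$(\Leftarrow)$ The monoid $H$ is weakly Krull, so $\Omega=X^1_h(R)$. If $(a,b)_v=cR$ and $P\in\Omega$, then $a/c\notin P$ or $b/c\notin P$. So elements of $H$ of different degrees are comparable under divisibility in $R_P$, and $R$ is weakly Krull by Theorem \ref{main}. A primary element of $H$ lies in exactly one member of $X^1(H)$. By Lemma \ref{monoid} it lies in exactly one maximal $t$-ideal of $R$, and so it is primary in $R$.

\vspace{.2cm}
\noindent
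{\bf Claim.} Each nonzero $h\in F$ is associated in $F$ to an element of $R$ outside all members of $\Omega$.

\vspace{.2cm}
We may assume that $h\in R$. For each of the finitely many $P\in\Omega$ containing $h$, choose a component of $h$ which divides the others in $R_P$. Factor it into primary elements of $H$, and let $z_P$ be the product of the factors lying in $P$. Put $z=\prod_Pz_P$. The components of $h/z$ lie in $R_Q$ for all $Q\in\tMax(R)$, hence in $R$. For each $P\in\Omega$ one of them is a unit of $R_P$. This proves the Claim.

Now let $0\ne f\in R$. By Theorem \ref{field} and the Claim, $f=zh_1\cdots h_n$, where $z\in F^\times$ and each $h_i\in R$ is primary in $F$ and lies outside all members of $\Omega$. By Lemma \ref{nonhom}, $h_i$ lies in exactly one maximal $t$-ideal, so it is primary in $R$. Also $z\in R_Q$ for all $Q\in\tMax(R)$, so $z\in H$. Thus $z$ is a unit or a product of primary elements of $R$.
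\end{proof}

\section{Graded domains of finite $t$-character}\label{sec:character}

When maximal $t$-ideals of larger height are allowed, $R$ can be of finite $t$-character although $F$ is not. We therefore need to know which elements of $F$ lie in infinitely many height-one primes. Over an algebraically closed field, only binomial factors can cause this. The result is essentially that of Ritt \cite{r27} and Gourin \cite{g30}; we include a proof valid in every characteristic.

\begin{lemma}\label{ritt}
Let $F$ be a graded field with $K=F_0$ algebraically closed.
\begin{enumerate}
\item If $u\in F(A)^\times\setminus K$, then each prime factor of $u-1$ in $F(A)$ is associated to $w-1$ for some $w\in F(A)^\times$ such that $w^n=u$ for some $n\geq1$.
\item If a prime element $h$ of $F(A)$ lies in infinitely many height-one primes of $F$, then $h$ is associated to $u-1$ for some $u\in F(A)^\times\setminus K$.
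\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\deg u=n\beta$, where $n\ge1$ and $\beta$ belongs to a basis of $A$. Then $u=y^n$ for some $y$ of degree $\beta$. Up to sign, $u-1$ is a product of the prime elements $\zeta y-1$ with $\zeta^n=1$.

(2) Suppose that $h$ is not of this form. Let $\kappa$ be the quotient field of $F(A)/hF(A)$, and write $\Lambda=\kappa^\times/K^\times$ additively. By (1), the map $A\cong F(A)^\times/K^\times\to\Lambda$ is injective, and we regard $A$ as a subgroup of $\Lambda$. The group $\Lambda$ is free, being the group of principal divisors on a normal projective model of $\kappa/K$. So $A$ has finite index $e$ in $A'=\{x\in\Lambda\mid nx\in A\text{ for some }n\ge1\}$.

We show that $h$ has at most $e$ nonassociated prime factors in each $F(B)$ with $B\supseteq A$; this contradicts Lemma \ref{height}(3). As in the proof of Proposition \ref{descent}, we may assume that $n=[B:A]$ is finite. Choosing compatible bases of $A$ and $B$, we get finite extensions
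$$F(A)=K[x_1^{\pm1},\dots,x_r^{\pm1}]\subseteq F(B)\subseteq K[x_1^{\pm1/n},\dots,x_r^{\pm1/n}].$$
By lying-over, it suffices to bound the number of primes of the last ring over $hF(A)$. This is the number of primes of
$$\kappa[Z_1,\dots,Z_r]/(Z_1^n-\bar x_1,\dots,Z_r^n-\bar x_r),$$
where $\bar x_i$ is the image of $x_i$ in $\kappa$. Adjoining $p$th roots does not change this number, so we may assume that $n$ is prime to $p$. The algebra is then a product of copies of the field $\kappa(\bar x_1^{1/n},\dots,\bar x_r^{1/n})$. By Kummer theory, the degree of this field over $\kappa$ is the order of the image of $A/nA$ in $\kappa^\times/(\kappa^\times)^n=\Lambda/n\Lambda$. Since the algebra has dimension $n^r=|A/nA|$, the number of copies is
$$[A\cap n\Lambda:nA]\le[nA':nA]=e,$$
as required.
\end{proof}

\begin{theorem}\label{character}
A graded domain $R$ is of finite $t$-character if and only if
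\begin{enumerate}
\item each element of $H$ lies in only finitely many members of $\Omega$, and
\item for each finite extension $L/K$ and each $u\in(F^L)^\times\setminus L$ which is infinitely $p'$-divisible in $(F^L)^\times$, there is a $P\in\Omega$ at which $u$ is not primitive.
\end{enumerate}
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Condition (1) is clear. Suppose that $L$ and $u$ violate (2). By Theorem \ref{field}, $u-1$ lies in infinitely many $\fQ\in X^1(F^L)$. As $F^L$ is algebraic over $R$, there is a nonzero $f\in(u-1)F^L\cap R$. The primes $\fQ\cap F$ contain $f$ and have height one by Lemma \ref{height}(2). There are infinitely many of them, because $F^L$ is finite over $F$. By Lemma \ref{key}, no $\fQ\cap R$ lies in a member of $\Omega$. So $f$ lies in infinitely many maximal $t$-ideals by Lemma \ref{nonhom}, a contradiction.

$(\Leftarrow)$ Suppose that $0\ne f\in R$ lies in infinitely many maximal $t$-ideals. By (1), infinitely many of them are not in $\Omega$. By Lemmas \ref{nonhom} and \ref{height}(2), there are $\fQ_1,\fQ_2,\ldots\in X^1(F^{\bar K})$ containing $f$ whose contractions to $R$ are distinct members of $\tMax(R)\setminus\Omega$.

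Choose $A$ with $f\in F(A)$. After passing to a subsequence, one prime factor of $f$ in $F^{\bar K}(A)$ lies in all $\fQ_i$. By Lemma \ref{ritt}(2) we may take it to be $u-1$, with $u$ homogeneous of nonzero degree. Choose a finite extension $L/K$ with $u\in F^L$. Then $u-1$ is irreducible, hence prime, in $F^L(A)$. It lies in the distinct primes $\fQ_i\cap F^L$, which have height one by Lemma \ref{height}(2). Since $\lambda(u-1)=u^{\pm2}$, Proposition \ref{descent}(1) shows that $u^m$ is infinitely $p'$-divisible in $(F^L)^\times$ for some $m\ge1$.

Let $P\in\Omega$. Choose $g\in(\fQ_1\cap R)\setminus P$, and $B\supseteq A$ with $g\in F(B)$. The prime $\fQ_1\cap F^{\bar K}(B)$ contains $u-1$ and has height one. By Lemma \ref{ritt}(1) it is generated by some $w-1$ with $w^n=u$. Thus $g\in(w-1)F^{\bar K}\cap R$, and $w$ is primitive at $P$ by Lemma \ref{key}. By (P1), so is $u^m=w^{mn}$. As $P\in\Omega$ was arbitrary, this contradicts (2).
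\end{proof}

For $\Gamma=G$ the following corollary is due to Chang and Oh \cite{co19}.

\begin{corollary}\label{sgcharacter}
The semigroup ring $D[\Gamma]$ is of finite $t$-character if and only if $D$ and $\Gamma$ are of finite $t$-character and, for each nonzero infinitely $p'$-divisible $g\in G$, there is an $S\in\tMax(\Gamma)$ with $g\notin\bar\Gamma_S$ and $-g\notin\bar\Gamma_S$.
\end{corollary}

\begin{proof}
The set $\Omega$ consists of the $P[\Gamma]$ with $P\in\tMax(D)$ and the $D[S]$ with $S\in\tMax(\Gamma)$ (\cite[Corollary 1.3]{ac05}; see also \cite[Lemma 5]{cfw22}). So condition (1) of Theorem \ref{character} says that $D$ and $\Gamma$ are of finite $t$-character.

Assume (2), and let $g\ne0$ be infinitely $p'$-divisible. Then so is $X^g$, which is primitive at every $P[\Gamma]$. Hence it fails to be primitive at some $D[S]$, and $\pm g\notin\bar\Gamma_S$ by Lemma \ref{monomial}. Conversely, assume the stated condition on $G$. If $u=cX^g$, with $g\neq0$, is infinitely $p'$-divisible in $L[G]^\times$, then so is $g$ in $G$. By Lemma \ref{monomial}, $u$ fails to be primitive at some $D[S]$. Thus (2) holds.
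\end{proof}

We end with two examples. In the first, finite $t$-character does not pass from $R$ to $R_H$. The second shows that the extensions $L$ cannot be omitted from Theorem \ref{character}.

\begin{example}
(1) Let $\Gamma=\{(0,0)\}\cup\{(m,r)\in\Z\times\Q\mid m\ge1\}$, and let $k$ be a field. The only nonempty prime of $\Gamma$ is $S=\Gamma\setminus\{(0,0)\}$. The nonzero infinitely $p'$-divisible elements of $G=\Z\times\Q$ are the $(0,r)$ with $r\ne0$, and none of them lies in $\bar\Gamma_S=\Gamma$. So $k[\Gamma]$ is of finite $t$-character, while $k[G]$ is not.

(2) Let $L$ be the quotient field of the group ring $W=\Q[t^r : r\in\Q]$, let $v$ be its $t$-adic valuation, and let $K$ be the fixed field of the involution $t^r\mapsto t^{-r}$. Define $R=\bigoplus_{g\in\Q}I_gX^g\subseteq K[\Q]$ by
$$I_0=\{c\in K\mid v(c)\ge0\},\qquad I_g=\{c\in K\mid v(c)>|g|/2\}\quad(g\ne0).$$
Then $F=K[\Q]$. The nonunits of $H$ are the nonzero $cX^g$ with $v(c)>|g|/2$, and each of them divides a power of any other. So $\Omega$ has a single member $P$, generated by these nonunits.

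The ring $W$ is a directed union of PIDs with unramified inclusions, so its localizations at maximal ideals are discrete valuation rings. An infinitely divisible element of $L^\times$ is therefore a unit of $W$, and hence equals $\pm t^r$. Thus the infinitely divisible elements of $F^\times$ are the $\pm X^g$. For $g\ne0$ these are not primitive at $P$. Indeed, a homogeneous relation with a coefficient outside $P$ would give a vanishing sum in $K$ with one term of value $0$ and all others of positive value. So condition (1) of Theorem \ref{character} holds, and so does condition (2) for the trivial extension of $K$.

However, $tX$ is infinitely divisible in $(F^L)^\times$. With $s=t/(1+t^2)\in K$, it is a root of $sX^{-1}Y^2-Y+sX\in R[Y]\setminus P[Y]$. Hence $R$ is not of finite $t$-character.
\end{example}

\begin{thebibliography}{99}

\bibitem{aa82} D.D. Anderson and D.F. Anderson, {\em Divisibility properties of graded domains}, Canad. J. Math. 34 (1982), 196--215.

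\bibitem{amz92} D.D. Anderson, J.L. Mott, and M. Zafrullah, {\em Finite character representations for integral domains}, Boll. Un. Mat. Ital. B (7) 6 (1992), 613--630.

\bibitem{az90} D.D. Anderson and M. Zafrullah, {\em Weakly factorial domains and groups of divisibility}, Proc. Amer. Math. Soc. 109 (1990), 907--913.

\bibitem{ac05} D.F. Anderson and G.W. Chang, {\em Homogeneous splitting sets of a graded integral domain}, J. Algebra 288 (2005), 527--544.

\bibitem{acp06} D.F. Anderson, G.W. Chang, and J. Park, {\em Weakly Krull and related domains of the form $D+M$, $A+XB[X]$ and $A+X^2B[X]$}, Rocky Mountain J. Math. 36 (2006), 1--22.

\bibitem{c09} G.W. Chang, {\em Semigroup rings as weakly factorial domains}, Comm. Algebra 37 (2009), 3278--3287.

\bibitem{c17} G.W. Chang, {\em Graded integral domains and Pr\"ufer-like domains}, J. Korean Math. Soc. 54 (2017), 1733--1757.

\bibitem{cfw22} G.W. Chang, V. Fadinger, and D. Windisch, {\em Semigroup rings as weakly Krull domains}, Pacific J. Math. 318 (2022), 433--452. Numbering and wording are cited from arXiv:2201.09537.

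\bibitem{co19} G.W. Chang and D.Y. Oh, {\em Semigroup rings as weakly factorial domains, II}, Internat. J. Algebra Comput. 29 (2019), 407--418.

\bibitem{co20} G.W. Chang and D.Y. Oh, {\em Divisibility properties of twisted semigroup rings}, Comm. Algebra 48 (2020), 1191--1200.

\bibitem{cs18} G.W. Chang and P. Sahandi, {\em Graded integral domains which are UMT-domains}, Comm. Algebra 46 (2018), 2742--2752; arXiv:1711.04246.

\bibitem{fw22} V. Fadinger and D. Windisch, {\em A characterization of weakly Krull monoid algebras}, J. Algebra 590 (2022), 277--292; arXiv:2009.04182.

\bibitem{fgh98} M. Fontana, S. Gabelli, and E. Houston, {\em UMT-domains and domains with Pr\"ufer integral closure}, Comm. Algebra 26 (1998), 1017--1039.

\bibitem{gh75} R. Gilmer and J.F. Hoffmann, {\em A characterization of Pr\"ufer domains in terms of polynomials}, Pacific J. Math. 60 (1975), 81--85.

\bibitem{gp74} R. Gilmer and T. Parker, {\em Divisibility properties in semigroup rings}, Michigan Math. J. 21 (1974), 65--86.

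\bibitem{g30} E. Gourin, {\em On irreducible polynomials in several variables which become reducible when the variables are replaced by powers of themselves}, Trans. Amer. Math. Soc. 32 (1930), 485--501.

\bibitem{hk95} F. Halter-Koch, {\em Divisor theories with primary elements and weakly Krull domains}, Boll. Un. Mat. Ital. B (7) 9 (1995), 417--441.

\bibitem{h98} F. Halter-Koch, {\em Ideal Systems. An Introduction to Multiplicative Ideal Theory}, Marcel Dekker, New York, 1998.

\bibitem{kap} I. Kaplansky, {\em Commutative Rings}, revised ed., University of Chicago Press, Chicago, 1974.

\bibitem{l12} J.W. Lim, {\em Weakly Krull domains and the composite numerical semigroup ring $D+E[\Gamma^*]$}, Pacific J. Math. 257 (2012), 227--242.

\bibitem{m25} C. Meng, {\em Finiteness and infiniteness of gradings of Noetherian rings}, arXiv:2508.01628.

\bibitem{r27} J.F. Ritt, {\em A factorization theory for functions $\sum_{i=1}^n a_ie^{\alpha_ix}$}, Trans. Amer. Math. Soc. 29 (1927), 584--596.

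\bibitem{sh06} I. Swanson and C. Huneke, {\em Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
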